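# Strong Amplifiers of Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the donation game, with benefit $b$, cost $c$ and averaged payoffs, on undirected graphs without self-loops. Under Birth-death updating, no regular graph favors cooperation at weak selection. Weighted graphs that do so were found recently. To our knowledge, no unweighted example was known, and no construction made the takeover by a single cooperator nearly certain.

We settle both problems. We construct unweighted graphs on which one randomly placed cooperator takes over with probability tending to 1. For exponential fitness this holds for every $b>2c$ and every selection intensity. Allowing one additional edge weight extends the result to all $b>c$, which is optimal. We also give unweighted graphs that favor cooperation in the classical weak-selection limit whenever $b>2c$. Finally, under death-Birth updating and for every $b>c$, the supremum of the fixation probability over all weighted graphs is exactly $1/2$.

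## 1 Introduction

*Games on graphs.* In evolutionary graph theory, individuals occupy the vertices of a graph and place offspring on their neighbors [8]. In the donation game, each individual either cooperates, paying $c$ to give its partner $b$, or defects. The central quantity is the probability $\rho_C$ that a single cooperator takes over a population of $n-1$ defectors. Without selection it equals $1/n$, and a graph *favors cooperation* if $\rho_C>1/n$.

*The update rule.* Under death-Birth (dB) updating, large $k$-regular graphs favor cooperation at weak selection when $b/c>k$ [10]. Under Birth-death (Bd) updating, a cooperator helps exactly those individuals that can replace it. At weak selection, Bd updating favors cooperation on no regular graph and on no isothermal weighted graph [2, 10].

*Strong amplifiers.* For a mutant with a constant fitness advantage, much more is possible. Pavlogiannis, Tkadlec, Chatterjee and Nowak [11] showed that, with weights and self-loops, almost any graph can be made to fix such a mutant with probability tending to 1. They divide the graph into a *hub* and many small *branches*. A branch shelters the first mutant while it repeatedly invades the hub. Afterwards, the hub is so hard to lose that it converts every branch first.

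*Existing results.* Allen, Lippner and Nowak [2] asked whether non-isothermal graphs can favor cooperation under Bd updating. Chowdhury [4] recently answered this for weighted graphs. His rarely replaced *pins* copy themselves onto *followers*, and so receive the benefit of their own type. With widely separated weights, a path on six vertices favors cooperation for any $b>c$. His population size stays fixed, and on this path the first cooperator is lost before it establishes itself with probability tending to $2/3$. For unweighted graphs, he reports that a numerical study of graphs with up to eight vertices found no example.

*Our contributions.*

1. We construct strong amplifiers of cooperation for Bd updating. They are unweighted for $b>2c$, and use two edge weights for the full range $b>c$.
2. We show that unweighted graphs can favor cooperation under Bd updating in the weak-selection limit.
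3. We determine the best possible fixation probability under dB updating.

We use the hub and branches of [11], and we take pins and followers from [4]. Two obstacles remain. A cooperator has no built-in advantage, so the hub must create one that outweighs the disadvantage elsewhere. Also, self-loops and extreme weights are unavailable, so the time scales must be separated by degrees alone.

### 1.1 Other Related Work

Allen et al. [1] express weak selection on any graph through coalescence times, and we use their method in Section 6.3. Svoboda and Chatterjee construct graphs on which a small initial density of cooperators spreads under strong selection [12]. They also construct graphs that favor cooperation for any $b>c$ and any selection intensity, under dB updating with accumulated payoffs [13]. Cooperation can also be favored under other payoff conventions [9], and on stars when the two update rules are mixed [3]. Our branches resemble the stars in the undirected constant-fitness amplifiers of [5, 6].

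## 2 Organization

Section 3 describes the model and the results, and Section 4 fixes notation. Section 5 contains the upper bounds. Section 6 contains the constructions and their analysis.

## 3 Model and Summary of Results

### 3.1 Model

*Graphs.* A graph has a vertex set $V$ of size $n\ge2$ and symmetric positive edge weights $w(u,v)$. It is connected and has no self-loops. Put $w(u)=\sum_v w(u,v)$ and $p(u,v)=w(u,v)/w(u)$. The graph is *unweighted* if all weights equal 1.

*Payoff and fitness.* Fix $b,c>0$. A configuration is the set $X$ of cooperators, with indicators $x_u$. The payoff and fitness of $u$ are
$$f_u=-c\,x_u+b\sum_v p(u,v)\,x_v,\qquad F_u=\varphi(f_u).$$
Here $\varphi:[-c,b]\to(0,\infty)$ is strictly increasing and Lipschitz. The standard choices, with selection intensity $\delta>0$, are $\varphi(f)=e^{\delta f}$ and, for $\delta c<1$, $\varphi(f)=1+\delta f$.

*Updating.* In a Bd step, a vertex $u$ is chosen with probability proportional to $F_u$, and its offspring replaces $v$ with probability $p(u,v)$. In a dB step, a uniformly random vertex $v$ is replaced by the offspring of a neighbor $u$, chosen with probability proportional to $w(u,v)F_u$. Updating is Bd unless stated otherwise.

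*Initialization.* We write $\rho_C$ for the fixation probability of one cooperator placed uniformly at random among defectors, and $\rho_D$ for the reverse. Under *temperature initialization*, the vertex $u$ is instead chosen with probability $T(u)/n$, where $T(u)=\sum_v p(v,u)$. A family of graphs is a *strong amplifier of cooperation* if $\rho_C\to1$ and $\rho_D\to0$.

*Open questions.* The results above leave three questions.

1. Does any unweighted graph favor cooperation under Bd updating?
2. Do strong amplifiers of cooperation exist?
3. How large can $\rho_C$ be under dB updating?

### 3.2 Results

*Negative results.* If $b\le c$, then $\rho_C\le1/n$. Under temperature initialization, or under dB updating, a single cooperator fixes with probability at most $1/2$ (Theorem 1).

*Positive results.* We give two explicit families, neither depending on $b$, $c$ or $\varphi$ (Theorem 2). The weighted family is a strong amplifier of cooperation whenever $b>c$. The unweighted family is one whenever
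$$\varphi(b-c)\,\varphi(y-c)>\varphi(0)\,\varphi(y)\qquad\text{for all }y\in[0,b].\tag{1}$$
For exponential fitness, (1) says $b>2c$. For linear fitness, it says $b-2c>\delta c(b-c)$. This answers Questions 1 and 2.

Theorem 3 answers Question 1 also in the limit $\delta\to0$ on a fixed graph. Theorem 4 answers Question 3.

| | Bd, weighted | Bd, unweighted | dB, weighted |
|---|---|---|---|
| $c<b\le2c$ | $1$ | open | $1/2$ |
| $b>2c$ | $1$ | $1$ | $1/2$ |

*Table 1: The supremum of $\rho_C$ over all graphs, for exponential fitness and any fixed $\delta>0$.*

We do not know whether the constant 2 is optimal for unweighted graphs. Our graphs are large, and we have not tried to optimize their size.

## 4 Preliminaries: Formal Notation

We run the process in continuous time, which leaves fixation probabilities unchanged. Under Bd updating, $u$ replaces $v$ at rate $F_up(u,v)$. Under dB updating, each vertex dies at rate 1. Almost surely the process ends in $\emptyset$ or $V$.

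An edge is *discordant* if its endpoints have different types. Only replacements along discordant edges change the configuration. The *jump* of a function $g$ under a replacement is the resulting change in $g$. The *drift* $Lg(X)$ is the sum of rate times jump over all replacements.

**Lemma 1.** *Let $\mathcal B$ be a set of configurations with $\emptyset\in\mathcal B$ and $V\notin\mathcal B$. Let $\Psi\ge0$ satisfy $\Psi\ge1$ on $\mathcal B$ and $L\Psi\le0$ outside $\mathcal B\cup\{V\}$. Starting from $X$, the cooperators die out with probability at most $\Psi(X)$.*

*Proof.* Stopped on reaching $\mathcal B\cup\{V\}$, the value of $\Psi$ is a bounded nonnegative supermartingale. Extinction requires a visit to $\mathcal B$, so optional stopping gives the bound. ∎

## 5 Negative Results

Part (a) below is known [4]. Parts (b) and (c) adapt the first-step arguments of [11, 14].

**Theorem 1.** *The following hold on every graph.*

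*(a) If $b\le c$, then $\rho_C\le1/n$.*

*(b) Under temperature initialization, a single cooperator fixes with probability at most $1/2$.*

*(c) Under dB updating, $\rho_C\le1/2$.*

*Proof.* (a) Let $M=\sum_u x_u/w(u)$. An edge with $u\in X$ and $v\notin X$ contributes $w(u,v)(F_u-F_v)/(w(u)w(v))$ to $LM$. Since $f_u\le b-c\le0\le f_v$, we have $LM\le0$. Initially the mean of $M$ is $M(V)/n$, and the claim follows.

(b) A lone cooperator at $u$ has the lowest fitness in the population. It spreads at rate $F_u$ and is replaced at rate at least $F_uT(u)$. Hence it fixes with probability at most $1/(1+T(u))$. The temperatures have mean 1, so concavity gives $\frac1n\sum_u\frac{T(u)}{1+T(u)}\le\frac12$.

(c) Now the lone cooperator dies at rate 1. Having the lowest fitness, it spreads at rate at most $T(u)$. So it fixes with probability at most $T(u)/(1+T(u))$, and the same average applies. ∎

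## 6 Positive Results

Throughout, $t$ is a sufficiently large integer. Constants in asymptotic notation depend only on $b,c,\varphi$, and never on the configuration. In particular, every fitness is $\Theta(1)$.

### 6.1 Construction

Let $m=2^q$ satisfy $t^{18}\le m<2t^{18}$, and let $s=\lceil\sqrt{\log t}\,\rceil$. We build an unweighted graph $G_t$ and a weighted graph $G_t^w$. Unspecified weights are 1.

1. *Pins and relays.* The pins are the $m$ vertices of the $q$-dimensional cube. In $G_t$, every cube edge is subdivided by a new vertex, its relay. In $G_t^w$ there are no relays, and every cube edge has weight $1/t$.
2. *Followers.* Attach $t$ new vertices to each pin and $t^2$ new vertices to each relay. These are the followers, and the pin or relay is their *parent*. Let $N\ge t^{19}$ be their number.
3. *Branches.* Add $N$ *centers*, joined to the followers by any $t^5$-regular bipartite graph. Attach $s$ *leaves* to each center. A center with its leaves is a branch.
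4. *Drain.* Add $t^{17}$ drain vertices, each adjacent to all centers.

The *hub* is the subgraph induced by the pins, relays and followers. The weighted degrees are as follows.

| pin | relay | follower | center | leaf | drain |
|---|---|---|---|---|---|
| $(1+o(1))t$ | $t^2+2$ | $t^5+1$ | $(1+o(1))t^{17}$ | $1$ | $N$ |

A vertex $u$ reproduces along an edge of weight 1 at rate $F_u/w(u)$. Along a cube edge of $G_t^w$, a pin reproduces at rate $(1+o(1))F_ut^{-2}$.

We have $t^{19}\le n\le(s+3)N\le t^{21}$. Thus the leaves make up a fraction at least $1-3/s$ of the population.

### 6.2 Analysis of the Fixation Probability

We treat both graphs together. We assume (1) for $G_t$, and $b>c$ for $G_t^w$.

#### 6.2.1 Outline of the proof

A pin overwrites its followers much faster than it is itself replaced. Its payoff is therefore usually close to $b-c$ if it cooperates, and to $0$ if it defects. In $G_t^w$ this favors cooperating pins directly. In $G_t$ the competition between pins is slowed down by the relays. A cooperating relay pays the cost a second time, which explains the threshold $2c$.

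The drain takes over the role of the self-loops in [11]. It absorbs nearly all offspring of the centers, and so protects the leaves and the followers.

We first express the bias of the hub through a potential $\psi$. We then handle two stages.

- In Stage 1, a cooperator on a leaf seeds the hub, and cooperators take most of the pins.
- In Stage 2, the hub converts the branches and the drain.

Each stage has its own drift inequality, and a weighted sum of the two functions satisfies Lemma 1.

#### 6.2.2 The hub potential

Let $k$ be the number of cooperating pins, and let $E$ be the number of discordant hub edges. A cube edge is *split* if its two pins differ in type. For a pin $h$, let $\mu_h$ be the fraction of its followers that disagree with it. For a relay $y$, let $z_y$ be the fraction of its followers that cooperate.

**Lemma 2.** *At most $E$ cube edges are split. If $k\le0.9m$, the hub contains at most $10t^3E$ cooperators. If $k\ge m/2$, it contains at most $2t^3E$ defectors.*

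*Proof.* Each split cube edge contains a discordant hub edge. By the edge-isoperimetric inequality for the cube [7], at least $\min(k,m-k)$ cube edges are split. Hence $E\ge\min(k,m-k)$.

Assign each relay to one of its pins, and each follower to the same pin as its parent. This partitions the hub into $m$ connected classes of size at most $t^3$, each containing one pin. At most $E$ classes contain both types. So the hub has at most $t^3(k+E)$ cooperators and at most $t^3(m-k+E)$ defectors. Finally, $k\le9E$ if $k\le0.9m$, and $m-k\le E$ if $k\ge m/2$. ∎

For $z\in[0,1]$ put
$$g(z)=\sqrt{\frac{\varphi(bz)\,\varphi(bz-c)}{\varphi(0)\,\varphi(b-c)}}.$$
This function is positive and Lipschitz. By (1), it lies strictly between $\varphi(bz)/\varphi(b-c)$ and $\varphi(bz-c)/\varphi(0)$. By compactness, for $G_t$ we can fix a constant $\varepsilon\in(0,1/2)$ such that, for all $z$,
$$\begin{aligned}(1-\varepsilon)\varphi(bz-c)-(1+\varepsilon)g(z)\varphi(0)&\ge\varepsilon,\\ (1-\varepsilon)g(z)\varphi(b-c)-(1+\varepsilon)\varphi(bz)&\ge\varepsilon.\end{aligned}\tag{2}$$
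For $G_t^w$ we instead fix $\varepsilon\in(0,1/2)$ with
$$(1-\varepsilon)\varphi(b-c)-(1+\varepsilon)\varphi(0)\ge\varepsilon.\tag{3}$$

Define
$$\psi=k+\sum_{\text{followers }v}\beta_v+\sum_{\text{cube edges }e}\alpha_e,$$
where
$$\beta_v=\begin{cases}s^{-2}t^{-4}&\text{if $v$ cooperates and its parent defects,}\\ -s^{2}t^{-4}&\text{if $v$ defects and its parent cooperates,}\\ 0&\text{otherwise.}\end{cases}$$
In $G_t$, for a cube edge $e=\{h,h'\}$ with relay $y$,
$$\alpha_e=\begin{cases}x_y/(st)&\text{if $h,h'$ both defect,}\\ -(1-x_y)\,s/t&\text{if $h,h'$ both cooperate,}\\ \big(g(z_y)x_y-s(\mu_h+\mu_{h'})\big)/t&\text{if $e$ is split.}\end{cases}$$
In $G_t^w$, put $\alpha_e=-s(\mu_h+\mu_{h'})/t$ if $e$ is split, and $\alpha_e=0$ otherwise.

The function $\psi$ depends only on the hub. It equals $0$ when the whole hub defects, and $m$ when the whole hub cooperates. Moreover,
$$|\psi-k|=O(Ns^2t^{-4}+mqs/t)=o(m).\tag{4}$$

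**Lemma 3.** *Suppose that one hub vertex turns from defector to cooperator. The jump of $\psi$ is as follows, and the reverse change has the opposite jump.*

*(a) For a pin, it is $1+o(1)$.*

*(b) For a relay $y$, it is $1+o(1)$ times $1/(st)$, $s/t$ or $g(z_y)/t$, in the three respective cases of the definition of $\alpha_e$.*

*(c) For a follower, it is the sum of a $\beta$-part and an $\alpha$-part. The $\beta$-part is $s^{-2}t^{-4}$ if the parent defects, and $s^2t^{-4}$ if the parent cooperates. The $\alpha$-part vanishes unless the parent lies on a split edge. For a pin on $j$ split edges it is $\pm jst^{-2}$, with the plus sign when the follower comes to agree with the pin. For a relay it is $O(t^{-3})$.*

*In particular, all jumps of $\psi$ have absolute value at most 2.*

*Proof.* A change at a pin alters $t$ terms $\beta_v$ and $q$ terms $\alpha_e$, by a total of $O(s^2t^{-3}+qs/t)=o(1)$. A change at a relay alters $t^2$ terms $\beta_v$, by a total of $O(s^2t^{-2})=o(1/(st))$. A change at a follower moves $\mu_h$ by $t^{-1}$ or $z_y$ by $t^{-2}$. The claims now follow from the definitions. ∎

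To control $\psi$ and its exponential at the same time, we discount gains and inflate losses. Write $\langle a\rangle=a-\varepsilon|a|$, so that $\langle a\rangle\le a$ and $\langle a+a'\rangle\ge\langle a\rangle+\langle a'\rangle$. Let $\mathcal D$ be the sum of rate times $\langle\text{jump of }\psi\rangle$ over all replacements along hub edges.

**Lemma 4.** *In every configuration, $\mathcal D\ge t^{-7}E$.*

*Proof.* By superadditivity, we may count the $\alpha$-parts and $\beta$-parts of Lemma 3(c) separately.

*Follower edges.* Let a follower $v$ disagree with its parent $u$. The two replacements along this edge contribute as follows, where for $u\to v$ we count only the $\beta$-part.

| parent $u$ | follower $v$ | $v$ replaces $u$ | $u$ replaces $v$ |
|---|---|---|---|
| pin | cooperates | $+\Omega(t^{-5})$ | $-O(s^{-2}t^{-5})$ |
| pin | defects | $-O(t^{-5})$ | $+\Omega(s^2t^{-5})$ |
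| relay | cooperates | $+\Omega(s^{-1}t^{-6})$ | $-O(s^{-2}t^{-6})$ |
| relay | defects | $-O(st^{-6})$ | $+\Omega(s^2t^{-6})$ |

Since $s\to\infty$, each row has sum $\Omega(s^{-1}t^{-6})$, which exceeds $t^{-7}$.

*The $\alpha$-parts.* A pin $h$ replaces disagreeing followers at total rate $\Theta(\mu_h)$. Each such replacement gains $st^{-2}$ per split edge at $h$. A relay on a split edge replaces followers at total rate $O(1)$, with $\alpha$-part $O(t^{-3})$. Hence the $\alpha$-parts contribute, for each split edge $\{h,h'\}$, at least
$$\Omega(st^{-2})(\mu_h+\mu_{h'})-O(t^{-3}).\tag{5}$$

*Cube edges that are not split.* These matter only in $G_t$, when the relay disagrees with both pins. If the relay cooperates, the replacements along its two edges to the pins contribute $\Omega(t^{-2})-O(s^{-1}t^{-2})$. If it defects, they contribute $\Omega(st^{-2})-O(t^{-2})$. Both amounts are $\Omega(t^{-2})$.

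*Split cube edges.* Let $h$ cooperate and $h'$ defect. Followers carry a $1-o(1)$ fraction of the weight at every pin and relay. Therefore
$$F_h=\varphi(b-c)+O(\mu_h)+o(1),\qquad F_{h'}=\varphi(0)+O(\mu_{h'})+o(1),$$
and the relay $y$, if present, has fitness $\varphi(bz_y-cx_y)+o(1)$. There are three cases.

- In $G_t$ with $y$ cooperating, $y$ replaces $h'$ at rate $(1+o(1))F_yt^{-2}$, with jump $1+o(1)$. Also $h'$ replaces $y$ at rate $(1+o(1))F_{h'}/t$, with jump $-(1+o(1))g(z_y)/t$. We apply the first line of (2).
- In $G_t$ with $y$ defecting, $h$ replaces $y$ at rate $(1+o(1))F_h/t$, with jump $(1+o(1))g(z_y)/t$. Also $y$ replaces $h$ at rate $(1+o(1))F_yt^{-2}$, with jump $-(1+o(1))$. We apply the second line of (2).
- In $G_t^w$, the pins replace each other at rates $(1+o(1))F_ht^{-2}$ and $(1+o(1))F_{h'}t^{-2}$, with jumps $\pm(1+o(1))$. We apply (3).

In every case the contribution is at least $t^{-2}\big(\varepsilon-O(\mu_h+\mu_{h'})-o(1)\big)$. Adding (5) and using $s\to\infty$ gives at least $\varepsilon t^{-2}/2$.

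Each cube edge accounts for at most two discordant hub edges, so the lemma follows. ∎

#### 6.2.3 Analysis of Stage 1: From a leaf to the hub

Let $\theta=\varepsilon/2$ and $W=e^{-\theta\psi}$.

**Lemma 5.** *If $k\le0.9m$, then $LW\le0$. If in addition some hub vertex or some center cooperates, then $LW\le-\Omega(s^{-2}t^{-16})\,W$.*

*Proof.* For $|a|\le2$ we have $1-e^{-\theta a}\ge\theta a-\theta^2a^2\ge\theta\langle a\rangle$. Hence $LW\le-\theta W(\mathcal D+\mathcal D')$, where $\mathcal D'$ is the sum of rate times $\langle\text{jump of }\psi\rangle$ over replacements of followers by centers.

Each follower is replaced by centers at total rate $O(t^{-12})$. By Lemma 3(c), the jump can be negative only if the follower cooperates or its parent lies on a split edge. By Lemma 2 there are $O(t^3E)$ such followers. So $\mathcal D'\ge-O(t^{-9}E)$, and Lemma 4 gives
$$\mathcal D+\mathcal D'\ge t^{-7}E/2.$$
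This proves the first claim. If the hub contains a cooperator, then $E\ge1$, and the second claim follows too.

It remains to consider a hub of defectors together with a cooperating center. Then no jump of $\psi$ is negative. The center replaces followers at total rate $\Theta(t^{-12})$, each time with jump $s^{-2}t^{-4}$. ∎

Fix a leaf $\ell$ with center $o$. Let $\mathcal B$ be the set of configurations in which $\ell$ and all hub vertices defect. With $\xi=t^{-33/2}$, define
$$\Lambda=\begin{cases}1&\text{if $\ell$ defects,}\\ t^{-1/4}&\text{if $\ell$ cooperates and $o$ defects,}\\ t^{-1/4}(1-\xi)&\text{if both cooperate.}\end{cases}$$

**Lemma 6.** *If $k\le0.9m$ and $X\notin\mathcal B$, then $L(\Lambda W)\le-t^{-17}\Lambda W$.*

*Proof.* The two factors depend on disjoint sets of vertices, and a replacement changes one vertex. Hence
$$\frac{L(\Lambda W)}{\Lambda W}=\frac{L\Lambda}{\Lambda}+\frac{LW}{W}.$$

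If $\ell$ defects, then $L\Lambda\le0$. Since $X\notin\mathcal B$, the hub contains a cooperator, and the second part of Lemma 5 suffices.

Suppose that $\ell$ cooperates and $o$ defects. Then $\ell$ replaces $o$ at rate $\Theta(1)$, while $o$ replaces $\ell$ at rate $O(t^{-17})$. So $L\Lambda/\Lambda\le-\Omega(\xi)+O(t^{-17+1/4})=-\Omega(\xi)$. Also $LW\le0$.

Suppose that both cooperate. Then $\ell$ cannot change, and $o$ is replaced at total rate $O(s+1+t^{17}/N)=O(s)$. So $L\Lambda/\Lambda=O(s\xi)=o(s^{-2}t^{-16})$, and again the second part of Lemma 5 suffices. ∎

#### 6.2.4 Analysis of Stage 2: Converting the branches

Selection inside a branch may work against cooperators. As in [11], we overcome this because a branch is very small compared with the hub.

Let $a=s^2$ and $e_i=a^{2(s-i)+1}$ for $0\le i\le s$. These numbers decrease from $e_0=s^{4s+2}=t^{o(1)}$ to $e_s=a$. For a center $o$ with $i$ defecting leaves, put
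$$U_o=t^{17}\sum_{j=0}^{i-1}\frac{e_j}{a}+(1-x_o)\,e_i.$$
Let $\nu_o$ be the fraction of defectors among the followers adjacent to $o$. Let $Y$ be the number of defecting drain vertices. Let $I_o=1$ if the branch of $o$ contains a defector, and $I_o=0$ otherwise.

**Lemma 7.** *In every configuration, $LU_o\le-I_o+O(e_0)\,(\nu_o+Y/N)$.*

*Proof.* Suppose that $o$ defects. Cooperating followers replace it at rate $\Theta(1-\nu_o)$, which lowers $U_o$ by $e_i$. The only replacement that can raise $U_o$ is that of a leaf by $o$. It has total rate $O(st^{-17})$ and jump at most $t^{17}e_i/a$. Thus
$$LU_o\le-\Omega(e_i)+O(e_0\nu_o)+O(e_i/s).$$
Since $e_i\ge a\to\infty$, the claim holds.

Suppose that $o$ cooperates. Defectors replace it at rate $O(i+\nu_o+Y/N)$, which raises $U_o$ by $e_i$. If $i\ge1$, then $o$ replaces a defecting leaf at rate $\Theta(it^{-17})$, which lowers $U_o$ by $t^{17}e_{i-1}/a=t^{17}ae_i$. Thus
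$$LU_o\le-\Omega(iae_i)+O(ie_i)+O(e_0)(\nu_o+Y/N),$$
and the claim holds again. ∎

Define
$$\Phi=2m-\psi+t^{-11}\sum_oU_o+t^{-12}Y.$$
By (4), we have $0\le\Phi\le t^{O(1)}$.

**Lemma 8.** *If $k\ge m/2$ and $X\ne V$, then $L\Phi\le-t^{-12}$.*

*Proof.* Let $H$ be the number of defectors in the hub, and let $B=\sum_oI_o$.

By Lemmas 2 and 4, replacements along hub edges contribute at least $t^{-10}H/2$ to $L\psi$. When a center changes a follower, one of the two defects. Such replacements therefore have total rate $O(t^{-12}(B+H))$. Hence
$$L(-\psi)\le-\Omega(t^{-10})H+O(t^{-12})B.$$

The graph between followers and centers is regular, so $\sum_o\nu_o\le H$. Lemma 7 gives
$$\sum_oLU_o\le-B+O(e_0)(H+Y).$$

Each defecting center reproduces at total rate $O(1)$, and at least $N-B$ centers cooperate. Hence
$$LY\le O(B)-\Omega\big((N-B)t^{-17}\big)Y.$$

Combining the three bounds and using $e_0=t^{o(1)}$, we obtain
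$$L\Phi\le-\Omega(t^{-10})H-\Omega(t^{-11})B+\Big(O(e_0t^{-11})-\Omega\big((N-B)t^{-29}\big)\Big)Y.$$
Recall that $N\ge t^{19}$. If $B\le N/2$, the coefficient of $Y$ is at most $-\Omega(t^{-10})$, and $H+B+Y\ge1$ because $X\neq V$. If $B>N/2$, then $Y\le t^{17}$ gives $e_0Y=o(B)$, so the term in $B$ dominates. In both cases $L\Phi\le-\Omega(t^{-11})$. ∎

#### 6.2.5 Main Positive Result

**Theorem 2.** *Fix $b,c,\varphi$. On $G_t^w$ if $b>c$, and on the unweighted graph $G_t$ if (1) holds,*
$$\rho_C\ge1-O\big(1/\sqrt{\log n}\big)\qquad\text{and}\qquad\rho_D\le\exp\big(-\Omega(n^{6/7})\big).$$

*Proof.* Fix a leaf $\ell$, and let
$$\Psi=\Lambda W+e^{-0.7\theta m}\,\Phi.$$
Then $\Psi\ge0$. On $\mathcal B$ we have $\Lambda=W=1$, so $\Psi\ge1$ there. The total rate of replacements is $O(n)$, so $|L\Phi|\le t^{O(1)}$. We check that $L\Psi\le0$ outside $\mathcal B\cup\{V\}$, using $m\ge t^{18}$.

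- If $k<m/2$, then $\psi\le0.6m$ by (4). Lemma 6 gives $L(\Lambda W)\le-t^{-18}e^{-0.6\theta m}$. This outweighs $e^{-0.7\theta m}|L\Phi|$.
- If $m/2\le k\le0.9m$, both terms have negative drift, by Lemmas 6 and 8.
- If $k>0.9m$, then $\psi\ge0.8m$ before and after any replacement. So $L(\Lambda W)\le O(n)e^{-0.8\theta m}$. By Lemma 8, the second term has drift at most $-t^{-12}e^{-0.7\theta m}$, which outweighs this.

Lemma 1 now applies. Starting from $\{\ell\}$, the cooperators die out with probability at most $t^{-1/4}+e^{-\Omega(m)}$. This holds for every leaf, so
$$\rho_C\ge(1-3/s)(1-2t^{-1/4}),$$
and $s=\Theta(\sqrt{\log n})$.

Starting from a single defector at any vertex, we have $\psi\ge m-2$, so $\Psi\le e^{-\Omega(m)}$. Since $m\ge n^{6/7}$, the bound on $\rho_D$ follows. ∎

*Remark.* For $G_t^w$, the game entered only through the bounds on fitness and the estimates for $F_h$ and $F_{h'}$. The same proof therefore covers every symmetric two-strategy game in which mutual cooperation pays more than mutual defection.

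### 6.3 Weak Selection on Unweighted Graphs

Theorem 2 fixes the selection intensity and lets the graph grow. We now take the limits in the classical order. Let $G_t^\circ$ consist of the hub of $G_t$ together with $t^5$ drain vertices, each adjacent to all $N$ followers. This graph is unweighted, and its hub vertices have the same degrees as in $G_t$.

**Theorem 3.** *Let $b>2c$, and let fitness be linear or exponential. For every sufficiently large $t$, the graph $G_t^\circ$ satisfies $\rho_C>1/n>\rho_D$ for all sufficiently small $\delta>0$.*

*Proof.* *The first-order criterion.* We derive the criterion of [1] in the form we need. Let $\pi_u=1/\deg(u)$. Consider the neutral process $\delta=0$, started from a uniformly placed cooperator. Let $\tau(u,v)$ be $n/2$ times the expected total time during which $x_u\ne x_v$. It is symmetric and satisfies the triangle inequality. Put
$$A(u,v)=\sum_{u'\sim u}\pi_{u'}\big(\tau(u',v)-\tau(u,v)\big),\qquad R_u=A(u,u).$$
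The triangle inequality gives $|A(u,v)|\le R_u$. For $u\neq v$, the probability that $x_u\ne x_v$ starts at $2/n$ and tends to $0$. Integrating its derivative over time gives
$$A(u,v)+A(v,u)=-1\qquad(u\ne v).\tag{6}$$

With selection, $M=\sum_u\pi_ux_u$ has drift
$$\delta\sum_u\sum_{u'\sim u}\pi_u\pi_{u'}(x_u-x_{u'})f_u+O(\delta^2),$$
and its drift is zero at $\emptyset$ and $V$. Here the error term may depend on the graph. In the neutral process, each $x_u$ has mean $1/n$ at all times. Also
$$2(x_u-x_{u'})x_v=|x_{u'}-x_v|-|x_u-x_v|+x_u-x_{u'}.$$
So the expected time integral of $(x_u-x_{u'})x_v$ is $(\tau(u',v)-\tau(u,v))/n$. The expected occupation times of the transient states are smooth in $\delta$, and therefore
$$\rho_C=\frac1n+\frac{\delta S}{n\sum_u\pi_u}+O(\delta^2),\qquad S=\sum_u\pi_u\big(b\bar A_u-cR_u\big),$$
where $\bar A_u$ is the average of $A(u,v)$ over the neighbors $v$ of $u$. The first-order drift is unchanged when the two types are exchanged, so $\rho_D$ has the opposite first-order term. It remains to show that $S>0$.

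*Estimates for $\tau$.* By symmetry, $\tau$ takes a single value $\tau_0$ on pin–relay edges, $\tau_1$ on pin–follower edges, and $\tau_2$ on relay–follower edges. Let $\tau^*$ be its maximum over all pairs. For a pin $h$ and a relay $y$,
$$R_h=\frac{q\tau_0}{t^2+2}+\frac{t\tau_1}{t^5+1},\qquad R_y=\frac{2\tau_0}{t+q}+\frac{t^2\tau_2}{t^5+1}.\tag{7}$$
For a follower $v$ with parent $u$, we have $A(v,u)=-\pi_u\tau(u,v)+O(t^5\tau^*/N)$. Thus (6) gives
$$A(u,v)=-1+\pi_u\tau(u,v)+O(t^{-14}\tau^*).\tag{8}$$
Combining (7) and (8) with $A(u,v)\le R_u$ yields
$$\tau_1=O(t+q\tau_0/t+t^{-13}\tau^*),\qquad\tau_2=O(t^2+t\tau_0+t^{-12}\tau^*).\tag{9}$$

Let $\tau_H$ be the maximum of $\tau$ over pairs in the hub. Then $\tau_H=O(q\tau_0+\tau_1+\tau_2)$. For a drain vertex $z$ and a pin $h$, (6) gives
$$-1-R_h\le A(z,h)\le\frac{N}{t^5+1}\big(\tau_H-\tau(z,h)\big).$$
Since $R_h\le\tau_H$, we get $\tau(z,h)\le1+2\tau_H$, and so $\tau^*=O(1+\tau_H)$. With (9), this gives $\tau^*=O(t^2+t\tau_0)$.

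For a lower bound, note that $\sum_u\pi_uA(u,v)=0$ for every $v$. Together with (6), this gives
$$\sum_u\pi_u^2R_u=\frac12\sum_{u\ne v}\pi_u\pi_v=\Omega(m^2/t^2).$$
The left side is at most $n\tau^*\le mt^3\tau^*$. Hence $\tau^*=\Omega(t^{13})$. We conclude that
$$\tau_0=\Omega(t^{12}),\qquad\tau^*=O(t\tau_0),\qquad\tau_1=o(\tau_0).$$
By (7), $R_h=(1+o(1))q\tau_0t^{-2}$ and $R_y=(2+o(1))\tau_0/t$.

*The sign of $S$.* Let $Q=mq\tau_0t^{-3}$. The sum of $\pi_uR_u$ over the pins is $(1+o(1))Q$, and so is the sum over the relays. The sum over the followers and the drain is
$$O\big(mt^{-5}\tau_1+mqt^{-5}\tau_2+\tau^*\big)=o(Q).$$

For a follower $v$ of a pin $h$, the triangle inequality gives
$$A(h,v)\ge R_h-2\tau_1\sum_{u\sim h}\pi_u=(1-o(1))R_h.$$
For a follower $v$ of a relay $y$, (8) gives $A(y,v)\ge-o(R_y)$. Followers are a $1-o(1)$ fraction of the neighbors of each pin and relay, and $A(u,\cdot)\ge-R_u$ always. So $\bar A_h\ge(1-o(1))R_h$ and $\bar A_y\ge-o(R_y)$. Altogether,
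$$S\ge(b-2c-o(1))\,Q>0.\qquad∎$$

### 6.4 Death-Birth Updating

Strong pairwise ties are known to help cooperation under dB updating [1]. We use them to simulate a constant-fitness amplifier.

In the constant-fitness Bd process, a mutant at $i$ replaces $j$ at rate $r\,p(i,j)$, and a resident does so at rate $p(i,j)$. We need the following consequence of [11, Theorem 5]; see also [5, 6].

*For every $r>1$ and $\eta>0$, there is a connected graph with symmetric weights, possibly with self-loops, on which a uniformly placed mutant fixes with probability at least $1-\eta$.*

**Theorem 4.** *For every $b>c$ and every $\varphi$, the supremum of $\rho_C$ over all weighted graphs under dB updating equals $1/2$.*

*Proof.* The upper bound is Theorem 1(c). For the lower bound, let $\gamma=\varphi(b-c)/\varphi(0)>1$. Take a graph as above for $r=\gamma^2$, with weights $w$.

Replace each vertex $i$ by a pair $u_i,v_i$, joined by an edge of weight $1/w(i)$. For each edge $ij$ with $i\ne j$, join $u_i$ and $u_j$ by an edge of weight $\lambda w(i,j)/(w(i)w(j))$. The new graph is connected and has no self-loops. We let $\lambda\to0$ with everything else fixed.

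Replacements between different pairs occur at rate $O(\lambda)$. Hence, with probability $1-O(\lambda)$, a mixed pair becomes homogeneous before the next such replacement. Each of its two types wins with probability $1/2+O(\lambda)$. In particular, the initial cooperator converts its own pair with probability tending to $1/2$, and this pair is uniformly distributed.

Suppose now that all pairs are homogeneous. Cooperators then have fitness $\varphi(b-c)+O(\lambda)$, and defectors have fitness $\varphi(0)+O(\lambda)$. If pairs $i$ and $j$ differ in type, then $u_i$ replaces $u_j$ at rate
$$(1+O(\lambda))\,\lambda\,\frac{w(i,j)}{w(i)}\,\gamma^{\pm1},$$
where the exponent is $+1$ if pair $i$ cooperates. The invader then takes the pair with probability $1/2+O(\lambda)$.

After multiplication by $2\gamma/\lambda$, the rates of successful invasions tend to $\gamma^2p(i,j)$ for cooperators and to $p(i,j)$ for defectors. So the chain of successive distinct configurations with homogeneous pairs converges to the jump chain of the constant-fitness process with $r=\gamma^2$. This finite chain is absorbed almost surely, so the absorption probabilities converge too. Thus $\liminf_{\lambda\to0}\rho_C\ge(1-\eta)/2$, and $\eta$ was arbitrary. ∎
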